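\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bx}{{\bf x}}
\newcommand{\By}{{\bf y}}
\newcommand{\BI}{{\bf I}}
\newcommand{\wBx}{\widehat{\Bx}}
\newcommand{\wBy}{\widehat{\By}}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\epsilon}
\newcommand{\Go}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Anomalous localized resonance in a folded geometry\\ without the gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
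The folded spherical structure of Ammari, Ciraolo, Kang, Lee and Milton cloaks a source inside a critical radius along some sequence of losses tending to zero. Cloaking by anomalous localized resonance (CALR) in the full limit is known under a gap condition on the Fourier coefficients of the source. We replace this condition by sharp conditions on where the source lies. The gap condition holds automatically if the support has Hausdorff dimension less than one, and CALR can fail in dimension one. For a ball, or more generally an axial body, we compute the least growth rate of the dissipated power over all sources that it carries, and obtain a necessary and sufficient condition for all of them to be cloaked. In particular, CALR can fail for a smooth source in an arbitrarily small ball inside the critical radius. Finally, given any compact set with connected complement, a sufficiently deep fold cloaks every source supported in it that produces a field outside it.
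\end{abstract}

\section{Introduction}

A source near a plasmonic shell may be forced to deliver unbounded power as the loss in the shell tends to zero. Once it is normalized to deliver unit power, it can no longer be seen from far away. The underlying resonance was found by Nicorovici, McPhedran and Milton \cite{NMM}, and the cloaking effect by Milton and Nicorovici \cite{MN}. Building on the folded geometries of \cite{MNMCJ}, Ammari, Ciraolo, Kang, Lee and Milton \cite{folded} produced the effect with a coated sphere. To describe their structure, fix $0<r_i<r_e<r_0$ and $\Ge_c>0$, and put $a=(r_e-r_i)/(r_0-r_e)$, $b=(1+a)r_e$ and $\wBx=\Bx/|\Bx|$. For a loss parameter $\Gd>0$ the permittivity is\footnote{The arXiv version of \cite{folded} prints $\sqrt{r_0/r_i}$ in the core. The push-forward on which its proof rests gives $r_0/r_i$. We have set the shell constant equal to $-1$, the only value for which CALR is obtained there.}
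\beq
\bm{\Ge}_\Gd(\Bx)=
\begin{cases}
\BI, & |\Bx|>r_e,\\
(-1+i\Gd)\,a^{-1}\Big(\BI+\dfrac{b(b-2|\Bx|)}{|\Bx|^2}\,\wBx\otimes\wBx\Big), & r_i<|\Bx|<r_e,\\
\Ge_c\,(r_0/r_i)\,\BI, & |\Bx|<r_i.
\end{cases}
\eeq
A source is a compactly supported distribution $f$ in $\Rbb^3\setminus\overline{B_{r_e}}$. It is neutral if its total charge is zero. Our positive results do not need neutrality, and our counterexamples are neutral. Let $V_\Gd$ solve $\nabla\cdot\bm{\Ge}_\Gd\nabla V_\Gd=f$ and vanish at infinity. The dissipated power is
\beq
E_\Gd=E_\Gd(f)=\Im\int_{r_i<|\Bx|<r_e}\bm{\Ge}_\Gd\nabla V_\Gd\cdot\nabla\overline{V_\Gd}\,d\Bx .
\eeq
Cloaking by anomalous localized resonance (CALR) means that, as $\Gd\to0$, $E_\Gd\to\infty$ and $V_\Gd/\sqrt{E_\Gd}\to0$ outside some ball. It is shown in \cite{folded} that $V_\Gd$ stays bounded far away, so CALR is equivalent to $E_\Gd\to\infty$. One speaks of weak CALR when $\limsup_{\Gd\to0}E_\Gd=\infty$.

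Expand the Newtonian potential $F=-(4\pi|\cdot|)^{-1}*f$ in $B_{r_e}$ as
\beq
F(\Bx)=\sum_{n=0}^\infty|\Bx|^nH_n(\wBx),\qquad A_n:=\|H_n\|_{L^2(S^2)},\qquad \frac1R:=\limsup_{n\to\infty}A_n^{1/n},
\eeq
where $H_n$ is a spherical harmonic of degree $n$. Thus $B_R$ is the largest ball about the origin to which $F|_{B_{r_e}}$ extends harmonically. Set
\beq
r_*=\begin{cases}\sqrt{r_er_0}, & \Ge_c=1,\\ r_0, & \Ge_c\ne1,\end{cases}
\qquad r_1=\frac{r_*^2}{r_e},\qquad \sigma=\frac{r_e}{r_1},\qquad
\ell(r)=\frac{\log(r_*/r)}{\log(r_*/r_e)} .
\eeq
Note that $\ell(r_e)=1$, $\ell(r_*)=0$ and $\ell(r_1)=-1$. By the main theorem of \cite{folded} and its proof, $E_\Gd$ is bounded if $R>r_*$, weak CALR occurs if $R<r_*$, and CALR occurs under the following gap condition, which combines [GC1] and [GC2] of that paper:
\begin{quote}
[GC]: $\sigma^{n_{j+1}-n_j}\,n_j\,r_*^{2n_j}A_{n_j}^2\to\infty$ for some sequence $n_1<n_2<\cdots$.
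\end{quote}

Conditions of this kind go back to \cite{acklm}. In \cite{folded} the condition is verified for a dipole and stated for a quadrupole, and finite collections of dipoles in two dimensions are treated in \cite{MN,MNMCJ}. The theory has since been extended to non-radial cores by Kohn, Lu, Schweizer and Weinstein \cite{KLSW}, to doubly complementary media by Nguyen \cite{Nguyen}, and to distributed sources near a slab by Meklachi {\it et al.} \cite{Meklachi}. The blow-up theorems for general sources in the last two papers concern the upper limit of the power. The distinction matters: McPhedran and Milton \cite{review} point out that a source with only weak CALR may be expected to flash on and off. Alexopoulos \cite{Alex} recently obtained intermittent behavior in two dimensions by another mechanism, detuning the shell. Without detuning, one can violate [GC] by placing a lacunary series on a sphere that encloses the structure. This leaves open what happens for a source that lies beside the structure.

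We address this question in terms of the set that carries the source. Throughout, $K$ is a compact subset of $\Rbb^3\setminus\overline{B_{r_e}}$ such that $\Rbb^3\setminus K$ is connected. Let $\Scal(K)$ be the class of sources for which $F|_{B_{r_e}}$ is not identically zero and extends to a harmonic function in $\Rbb^3\setminus K$ vanishing at infinity. We denote the extension by $F$ as well. The class contains every source supported in $K$ that produces any field outside $K$. By Liouville's theorem,
\beq\label{RK}
R\le\max_{\By\in K}|\By|\qquad\mbox{for } f\in\Scal(K).
\eeq
Hence weak CALR occurs for all $f\in\Scal(K)$ if $K\subset B_{r_*}$. We measure the growth of the power by
$$
\gamma(f):=\liminf_{\Gd\to0}\frac{\log E_\Gd}{\log(1/\Gd)} ,
$$
so that $\gamma(f)>0$ implies CALR.

Let $\Acal=\{z\in\Cbb:r_e<|z|<r_1\}$. We call $K$ an {\it axial body} if, after a rotation about the origin,
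$$
K=\Big\{\Bx:\ x_1+i\sqrt{x_2^2+x_3^2}\in M\Big\},
$$
where $M\subset\Acal$ is compact, connected, symmetric about the real axis and not a point, and $\Cbb\setminus M$ is connected. Every closed ball and every radial segment in $B_{r_1}\setminus\overline{B_{r_e}}$ is an axial body. Let $\Go_e$ and $\Go_1$ be the harmonic measures of the circles $|z|=r_e$ and $|z|=r_1$ in the {\it planar} domain $\Acal\setminus M$, and define
\beq
q=\frac{\Go_e-\Go_1}{\Go_e+\Go_1},\qquad \Gamma(K)=\liminf_{z\to M}q(z).
\eeq

Our main theorem is as follows.

\begin{thm}\label{mainthm}
\begin{itemize}
\item[(i)] Let $K$ have Hausdorff dimension less than $1$, and let $f\in\Scal(K)$. If $R\le r_1$, then
\beq\label{rate}
E_\Gd=\Gd^{-\ell(R)+o(1)}\qquad\mbox{as }\Gd\to0 .
\eeq
If $R<r_*$, then {\rm [GC]} holds and CALR occurs.

\item[(ii)] If $K$ is an axial body, then
\beq\label{minimum}
\min_{f\in\Scal(K)}\gamma(f)=\Gamma(K)<\ell\Big(\max_{\By\in K}|\By|\Big).
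\eeq
Moreover, every neighborhood of $K$ contains the support of a smooth, real, neutral $f\in\Scal(K)$ with $\liminf_{\Gd\to0}\Gd^{\Gamma(K)}E_\Gd=0$. Consequently, CALR occurs for all $f\in\Scal(K)$ if and only if $\Gamma(K)>0$.

\item[(iii)] There are real neutral sources supported in $B_{r_*}\setminus\overline{B_{r_e}}$ such that
\beq\label{flash}
\liminf_{\Gd\to0}E_\Gd=0,\qquad\limsup_{\Gd\to0}E_\Gd=\infty ,
\eeq
of each of the following kinds: a smooth function supported in a ball of arbitrarily small radius, and a finite measure whose support has Hausdorff dimension $1$.

\item[(iv)] For every $K$ there is $R_K<\infty$, depending only on $K$ and $r_e$, such that $\gamma(f)\ge\ell(R_K)$ for all $f\in\Scal(K)$. So if $r_0$ is large enough that $r_*>R_K$, then CALR occurs for all $f\in\Scal(K)$.
\end{itemize}
\end{thm}

If $f$ is a nonzero measure whose support has dimension less than $1$, then $R={\rm dist}(0,{\rm supp}f)$, because $F$ is locally integrable and the support is a null set which disconnects no ball. By (i), such a source is cloaked as soon as its support meets $B_{r_*}$. By (iii), the bound on the dimension is optimal.

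For a ball $K$ of small radius $s$ whose center is at distance $z_0$ from the origin, we show in Appendix \ref{axial} that
\beq\label{ball}
\Gamma(K)=\ell\big(z_0+2s\log(1/s)\big)+O(s),
\eeq
locally uniformly in $z_0\in(r_e,r_1)$. Thus, for all its sources to be cloaked, a small ball must keep a distance $2s\log(1/s)+O(s)$ from the critical sphere. Since $\Scal(K)$ increases with $K$, part (ii) also gives bounds for sets without symmetry, through inscribed and circumscribed axial bodies. We do not have an exact formula for such sets. Appendix \ref{general} shows that our sufficient conditions for $E_\Gd\to\infty$ persist, with $r_*=\sqrt{r_er_0}$, for arbitrary cores and non-radial folds.

The proof reduces the problem to power series in one variable, where long gaps are tied to overconvergence by Ostrowski's classical theory (see \cite{Bourion,Beauduin}). The dimension $1$ comes from Makarov's theorem on harmonic measure \cite{Makarov}, which we use in Appendix \ref{gap}. Standard facts of planar potential theory can be found in \cite{Ransford}.

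\section{Proof of Theorem \ref{mainthm}}

For a sequence $c=(c_n)_{n\ge0}$ put
$$
e_\Gd(c)=\sum_{n=0}^\infty w_n|c_n|^2,\qquad w_n=\min\big(\Gd^{-1}r_e^{2n},\ \Gd r_1^{2n}\big),\qquad N_\Gd=\frac{\log\Gd}{\log\sigma}.
$$
The minimum is the first entry for $n\ge N_\Gd$ and the second for $n\le N_\Gd$. We start from the estimate obtained by separation of variables in \cite[Section 2]{folded}, which for both $\Ge_c=1$ and $\Ge_c\neq1$ reads
\beq\label{energy}
E_\Gd\approx\sum_{n=0}^\infty\frac{\Gd\,n\,r_e^{2n}A_n^2}{\Gd^2+\sigma^{2n}}\approx\sum_{n=0}^\infty nw_nA_n^2 .
\eeq
Here $\approx$ denotes two-sided bounds with constants independent of $f$ and of small $\Gd$. We shall also use the identity
\beq\label{ident}
\Gd^{-1}(r_e/r)^{2N_\Gd}=\Gd^{-\ell(r)} .
\eeq

Suppose that $c\ne0$ and $c_n=O(r^{-n})$ for some $r>r_e$, and define $\gamma(c)$ like $\gamma(f)$, with $e_\Gd(c)$ in place of $E_\Gd$. We have $e_\Gd(c)\ge\Gd/C$, whereas the terms with $n>C'N_\Gd$ contribute $O(\Gd^2)$ if $C'=C'(r)$ is large. It follows that
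\beq\label{stable}
\gamma(c)\ge-1,\qquad\gamma\big((n+1)^kc_n\big)=\gamma(c)\ \ (k\in\Rbb),\qquad\lim_{\lambda\to1}\gamma(\lambda^nc_n)=\gamma(c).
\eeq
If $f\in\Scal(K)$, then $F$ is not constant, and so $\gamma(f)=\gamma((A_n))$.

Finally, let $F$ be harmonic outside $K$ and vanish at infinity. If $\chi\in C_c^\infty(\Rbb^3\setminus\overline{B_{r_e}})$ is real and equals $1$ near $K$, then
\beq\label{cut}
f_\chi=\triangle\big((1-\chi)F\big)
\eeq
is a smooth source supported in ${\rm supp}\,\chi$. Its Newtonian potential is $(1-\chi)F$, which equals $F$ in $B_{r_e}$.

\bigskip
\noindent{\bf (i)} We claim that for every $t>1$
\beq\label{nogap}
\lim_{N\to\infty}\ \max_{N\le n\le tN}A_n^{1/n}=\frac1R .
\eeq
To prove this we test $F$ against powers of complex null vectors, as in Whittaker's representation of harmonic functions. For $p\in\Cbb^2$ let
$$
\xi=\xi(p)=\big(p_1^2-p_2^2,\ i(p_1^2+p_2^2),\ 2p_1p_2\big).
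$$
These are all the vectors of $\Cbb^3$ with $\xi\cdot\xi=0$, and $|\xi|^2=2|p|^4$. The polynomial $(\xi\cdot\Bx)^n$ is harmonic, so the expansion of the fundamental solution in spherical harmonics gives, for any $\chi$ as in \eqref{cut},
\beq\label{moment}
m_n(p):=-(2n+1)\int_{S^2}H_n(\wBx)(\xi\cdot\wBx)^n\,dS=\int_{\Rbb^3}\frac{f_\chi(\By)}{|\By|}\Big(\frac{\xi\cdot\By}{|\By|^2}\Big)^nd\By .
\eeq
Every rotation of $P=(x_1+ix_2)^n$ has the form $(\xi(p)\cdot\Bx)^n$ with $|p|=1$. By Schur's orthogonality relations, the mean of $|\int_{S^2} H_n\,(P\circ Q)\,dS|^2$ over $Q\in SO(3)$ equals $A_n^2\|P\|_{L^2(S^2)}^2/(2n+1)$. Also $\|P\|_{L^2(S^2)}^2\ge4\pi/(n+1)$. Together with the Cauchy--Schwarz inequality, this yields
\beq\label{compare}
A_n\le\max_{|p|=1}|m_n(p)|\le\sqrt{4\pi}\,(2n+1)A_n .
\eeq

By \eqref{moment}, for small $|z|$,
\beq\label{phip}
\vp_p(z):=\sum_{n=0}^\infty m_n(p)z^n=\int_{\Rbb^3}\frac{|\By|\,f_\chi(\By)}{|\By|^2-z\,\xi\cdot\By}\,d\By .
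\eeq
Let $Z_p=\{|\By|^2/(\xi\cdot\By):\By\in K,\ \xi\cdot\By\ne0\}$. This set is closed in $\Cbb$ and omits $0$. It is a locally Lipschitz image of a subset of $K$, so its dimension is less than $1$ and its complement is connected. Given a domain containing $0$ and relatively compact in $\Cbb\setminus Z_p$, the integral in \eqref{phip} is holomorphic there if $\chi$ is supported close enough to $K$. Hence $\vp_p$ extends holomorphically to $\Cbb\setminus Z_p$.

Let $R'>R$. There is a unit vector $p$ for which the series \eqref{phip} has radius of convergence less than $R'$. Indeed, $m_n$ is a homogeneous polynomial of degree $2n$, so otherwise
$$
\limsup_{n\to\infty}n^{-1}\log|m_n(p)|\le2\log|p|-\log R'\qquad\mbox{for all }p\in\Cbb^2 .
$$
The functions $n^{-1}\log|m_n|$ are plurisubharmonic and, by \eqref{compare}, locally uniformly bounded above. Hartogs' lemma \cite{Hormander} would make the bound uniform on $|p|=1$, and \eqref{compare} would give $1/R\le1/R'$. For such a $p$, Lemma \ref{makarov} and \eqref{compare} show that the lower limit in \eqref{nogap} is at least $1/R'$. The upper limit is at most $1/R$, and \eqref{nogap} follows.

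Fix $R'>R$ and $t>1$, and let $N=\lceil N_\Gd\rceil$. For all small $\Gd$ there is $n\in[N,tN]$ with $A_n\ge(R')^{-n}$, and so $E_\Gd\ge C^{-1}\Gd^{-1}(r_e/R')^{2tN}$. Letting $t\to1$ and $R'\to R$, we get $\gamma(f)\ge\ell(R)$ from \eqref{ident}. On the other hand, bounding the minimum by a weighted geometric mean gives $w_n\le\Gd^{-\ell(r)}r^{2n}$ for $r_e\le r\le r_1$. Hence $E_\Gd\le C_r\Gd^{-\ell(r)}$ for $r_e<r<R$. This proves \eqref{rate}.

If $R<R'<r_*$, choose $n_1$ large and then $n_{j+1}\in[n_j+1,t(n_j+1)]$ so that $A_{n_j}\ge(R')^{-n_j}$ for all $j$. The expression in [GC] is at least $\sigma^t\big(\sigma^{t-1}(r_*/R')^2\big)^{n_j}$, which tends to infinity if $t$ is close to $1$. This proves (i).

\bigskip
\noindent{\bf (ii)} Write $\Gamma=\Gamma(K)$ and $\Go=\Go_e+\Go_1$. Let $X$ be the Fr\'echet space of functions holomorphic in $(\Cbb\cup\{\infty\})\setminus M$ and vanishing at $\infty$. For $\vp\in X$ we write $c_n$ for its Taylor coefficients at $0$, and $e_\Gd(\vp)=e_\Gd(c)$. Below, $\Sigma$ and $\Sigma'$ denote level curves of the exterior Riemann map of $M$ which lie in $\Acal$ together with their interiors, and $\Sigma'$ is inside $\Sigma$. The norms $\max_\Sigma|\vp|$ define the topology of $X$. Let $\|\cdot\|_r$ be the normalized $L^2$ norm on $|z|=r$.

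We need two facts about the domain $\Acal\setminus M$, which is regular for the Dirichlet problem. First, suppose that $g$ is holomorphic there and continuous up to the boundary, with $\|g\|_{r_e}\le\beta_e$, $\|g\|_{r_1}\le\beta_1$ and $|g|\le\beta$ on $\p M$. Then
\beq\label{two}
|g|\le C\,\beta_e^{\Go_e}\beta_1^{\Go_1}\beta^{1-\Go}
\eeq
on each compact subset of $\Acal\setminus M$, with $C$ independent of $g$ and of the three bounds. This follows by integrating $\log|g|$ against harmonic measure and using $\log x\le x^2$, since on the two circles harmonic measure is dominated by that of $\Acal$ and so has bounded density. Second,
\beq\label{hopf}
\mbox{if $h>0$ is harmonic between $M$ and $\Sigma$, then }\ \liminf_{z\to M}h/\Go>0 .
\eeq
Indeed, $h\ge\kappa\Go$ on $\Sigma'$ for some $\kappa>0$. Since $\Go$ vanishes on $\p M$, the maximum principle gives the same inequality between $M$ and $\Sigma'$.

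\medskip
\noindent{\it The lower bound.} Let $f\in\Scal(K)$ and choose a multi-index $\alpha$ with $\p^\alpha F(0)\ne0$. By Lemma \ref{axis}, the restriction of $\p^\alpha F$ to the axis near $0$ extends to a nonzero $\vp\in X$. The standard bounds for spherical harmonics and their derivatives give $|c_n|\le C(n+1)^CA_{n+|\alpha|}$. Since $w_n\le Cw_{n+|\alpha|}$, \eqref{stable} shows that $\gamma(c)\le\gamma(f)$.

Suppose that $\gamma(c)<\tau<\Gamma$, so that $e_\Gd(\vp)\le\Gd^{-\tau}$ along a sequence $\Gd\to0$. Let $S=\sum_{n\le N_\Gd}c_nz^n$. Since $\tau>-1$, along this sequence
$$
\|\vp-S\|_{r_e}\le\Gd^{(1-\tau)/2},\qquad\|\vp-S\|_{r_1}\le C\Gd^{-(1+\tau)/2}.
$$
Choose $\Sigma$ so close to $M$ that
$$
(1-\tau)\Go_e-(1+\tau)\Go_1=(q-\tau)\Go>0\qquad\mbox{on }\Sigma .
$$
If $M$ is replaced by the closed interior of $\Sigma'$, each harmonic measure changes by at most $\max_{\Sigma'}\Go$. So the inequality persists if $\Sigma'$ is close enough to $M$. Applying \eqref{two} in this smaller domain, we find $\kappa>0$ such that
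$$
\max_\Sigma|\vp-S|\le C\Gd^\kappa\Big(1+\max_{\Sigma'}|\vp-S|\Big)\le C'\Gd^\kappa\Big(1+\max_\Sigma|\vp-S|\Big).
$$
The second step uses the maximum principle for the polynomial $S$. Hence $S\to\vp$ uniformly on $\Sigma$, and $\oint_\Sigma z^k\vp\,dz=0$ for all $k\ge0$. All Laurent coefficients of $\vp$ at infinity therefore vanish, which is a contradiction. Thus $\gamma(f)\ge\Gamma$.

\medskip
\noindent{\it Sharpness.} We use the following approximation lemma.

\begin{lem}\label{approx}
Fix $\vp_0\in X$, a curve $\Sigma$ and $\eta>0$. For every sufficiently small $\Gd$ there is $\vp\in X$ such that $\max_\Sigma|\vp-\vp_0|<\eta$ and $e_\Gd(\vp)<\eta\Gd^{-\Gamma}$.
\end{lem}
\pf
Suppose this fails along a sequence $\Gd\to0$. Then $\vp_0$ is not in the sum of the convex balanced open sets $\{\max_\Sigma|\vp|<\eta\}$ and $\{e_\Gd(\vp)<\eta\Gd^{-\Gamma}\}$. By the Hahn--Banach theorem there is a linear functional $\Lambda_\Gd$ on $X$ with $\Lambda_\Gd(\vp_0)=1$ and $|\Lambda_\Gd|\le1$ on both sets. It therefore has two representations,
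$$
\Lambda_\Gd(\vp)=\int_\Sigma\vp\,d\nu_\Gd=\sum_{n=0}^\infty\lambda_nc_n,\qquad\|\nu_\Gd\|\le\frac1\eta,\qquad\sum_{n=0}^\infty\frac{|\lambda_n|^2}{w_n}\le\frac{\Gd^\Gamma}\eta .
$$
The function $g_\Gd(\zeta)=\sum\lambda_n\zeta^{-n-1}$ is holomorphic for $|\zeta|>r_e$, and
\beq\label{gnorm}
\|g_\Gd\|_{r_e}\le C\Gd^{(\Gamma-1)/2},\qquad\|g_\Gd\|_{r_1}\le C\Gd^{(\Gamma+1)/2}.
\eeq
Taking $\vp(z)=(\zeta-z)^{-1}$, we see that $g_\Gd(\zeta)=\int_\Sigma(\zeta-z)^{-1}d\nu_\Gd(z)$ for $\zeta\in M$. By the identity theorem this holds everywhere inside $\Sigma$. So the $g_\Gd$ are locally uniformly bounded there, and a subsequence converges to a holomorphic function $g$. By Cauchy's formula,
$$
1=\Lambda_\Gd(\vp_0)=-\frac1{2\pi i}\oint_{\Sigma'}\vp_0\,g_\Gd\,d\zeta ,
$$
and hence $g\not\equiv0$.

Now apply \eqref{two} to the partial sums of $g_\Gd$ and pass to the limit. By \eqref{gnorm} and the uniform bound on $M$,
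$$
|g_\Gd|\le C\Gd^{(\Gamma-q)\Go/2}
$$
locally in $\Acal\setminus M$. Thus $g$ vanishes wherever $q<\Gamma$. As this is an open condition and $g\not\equiv0$, we have $q\ge\Gamma$ between $M$ and $\Sigma$. The harmonic function $h=(q-\Gamma)\Go=(1-\Gamma)\Go_e-(1+\Gamma)\Go_1$ is not identically zero, so it is positive there. Then \eqref{hopf} gives $\liminf_{z\to M}q>\Gamma$, contrary to the definition of $\Gamma$.
\qed

\medskip
For $k\ge1$ consider the set of pairs $(\vp_1,\vp_2)\in X\times X$ such that
$$
e_\Gd(\vp_1)+e_\Gd(\vp_2)<\Gd^{-\Gamma}/k\qquad\mbox{for some }\Gd<1/k .
$$
It is open, and it is dense by Lemma \ref{approx}. The linearly independent pairs form a nonempty open set, so by Baire's theorem one of them lies in all these sets. Let $F_\vp$ be the axially symmetric potential of Lemma \ref{axis}. Some nonzero linear combination $\vp$ of the pair satisfies the single linear condition $\lim_{|\Bx|\to\infty}|\Bx|F_\vp(\Bx)=0$, and we have $\liminf_{\Gd\to0}\Gd^\Gamma e_\Gd(\vp)=0$.

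Near the origin $F_\vp=\sum c_n|\Bx|^nP_n(x_1/|\Bx|)$, with $P_n$ the Legendre polynomials, so that $A_n^2=4\pi|c_n|^2/(2n+1)$. Taking real or imaginary parts does not increase $A_n$. Hence, for any $\vp\in X$,
\beq\label{zonal}
E_\Gd\le Ce_\Gd(\vp)\qquad\mbox{if $F=F_\vp$, $\Re F_\vp$ or $\Im F_\vp$ in $B_{r_e}$.}
\eeq
For our $\vp$, one of $\Re F_\vp$ and $\Im F_\vp$ is nonzero. Formula \eqref{cut} turns it into a smooth, real, neutral source in $\Scal(K)$, supported as close to $K$ as we wish, with $\liminf_{\Gd\to0}\Gd^\Gamma E_\Gd=0$. In particular $\gamma(f)=\Gamma$ for this source.

\medskip
\noindent{\it The strict inequality.} Let $d=\max_M|z|$ and
$$
h=\ell(|z|)-\ell(d)-\big(q-\ell(d)\big)\Go .
$$
This function is harmonic in $\Acal\setminus M$, vanishes on both circles, and equals $\ell(|z|)-\ell(d)\ge0$ on $\p M$. If $\zeta\in M$ and $|\zeta|=d$, then at $z=\lambda\zeta$, $\lambda>1$,
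$$
q-\ell(d)=-\frac h\Go-\frac{\log\lambda}{\Go\log(r_*/r_e)} .
$$
If $h>0$, the first term stays below a negative constant as $\lambda\to1$, by \eqref{hopf}. Otherwise $h\equiv0$ and $M$ is an arc of $|z|=d$. Taking for $\zeta$ an interior point of the arc, we have $\Go(\lambda\zeta)=O(\lambda-1)$, and the second term stays below a negative constant. In both cases $\Gamma<\ell(d)$. This proves (ii).

\bigskip
\noindent{\bf (iii)} Let $K_0$ be a small ball or a short radial segment with $\max_{K_0}|\By|=r_*$. By \eqref{minimum} there is $f\in\Scal(K_0)$ with $\gamma(f)<0$. For $\lambda<1$ close to $1$, the function $F(\Bx/\lambda)$ is the potential of a source in $\Scal(\lambda K_0)$ with coefficients $\lambda^{-n}A_n$. By \eqref{stable} its exponent is still negative, so $\Gamma(\lambda K_0)<0$. Thus $B_{r_*}\setminus\overline{B_{r_e}}$ contains arbitrarily small balls, and radial segments, with $\Gamma<0$. For the balls, (ii) provides smooth sources with $\liminf E_\Gd=0$, and $\limsup E_\Gd=\infty$ by \eqref{RK}.

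To construct the measure, let $I$ be an interval of radii whose radial segment has $\Gamma<0$, and let $J\supset I$ be an open interval with $\overline J\subset(r_e,r_*)$. Call a finite sum of real point charges at points with $|\By|\in J$ a {\it configuration}. We use that $E_\Gd(f)^{1/2}$ is a rotation invariant seminorm in $f$, and that $E_\Gd\le C\Gd^{-1}\|\nabla F\|_{L^2(B_{r_e})}^2$ by \eqref{energy}.

\begin{lem}\label{step}
Let $f$ be a configuration, let $\Theta\subset S^2$ be the set of directions of its charges, and let $\eta>0$. There are $\Gd<\eta$ and a configuration $g$, of total variation less than $\eta$ and with directions within $\eta$ of $\Theta$, such that $E_\Gd(f+g)<\eta$.
\end{lem}
\pf
Consider one charge $f_0$ of $f$ and rotate it onto the positive $x_1$-axis. Let $K$ be a segment of this axis, with radii in $J$, that contains the charge and the radii $I$. Since $\Scal(K)$ increases with $K$, \eqref{minimum} gives $\Gamma(K)<0$. The potential of $f_0$ is $F_{\vp_0}$ for some $\vp_0\in X$. Fix a cut-off $\chi$ as in \eqref{cut}, supported where $|\By|\in J$ and $\wBy$ is within $\eta$ of the direction of the charge. By Lemma \ref{approx}, Lemma \ref{axis} and \eqref{zonal}, for all small $\Gd$ we can choose $\vp$ so that
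$$
g_0=\triangle\big((1-\chi)\,\Re(F_\vp-F_{\vp_0})\big)
$$
has $\|g_0\|_{L^1}$ and $E_\Gd(f_0+g_0)$ below any prescribed bound. Do this for each charge with a common $\Gd$, and add the functions $g_0$. With $\Gd$ now fixed, replace their sum by the point charges of a sufficiently fine Riemann sum.
\qed

\medskip
Let $f_1$ be a single unit charge. Given $f_j$, with $m_j$ directions, apply Lemma \ref{step} with $\eta=\eta_j$ to obtain $\Gd_j$ and $g_j$, and put $f_{j+1}=f_j+g_j$. For $j\ge2$ we choose $\eta_j\le\eta_{j-1}/2$ so small that $m_j\le\eta_j^{-1/j}$, and that $E_{\Gd_{j-1}}(f_j+g)<\eta_{j-1}$ for every measure $g$ on $\{|\By|\in\overline J\}$ of total variation at most $2\eta_j$. Then $f_j$ converges in total variation to a measure $f_\infty$ with $E_{\Gd_j}(f_\infty)\to0$.

All directions in the support of $f_\infty$ are within $2\eta_j$ of those of $f_j$. So for each $j$ the support is covered by $C\eta_j^{-1-1/j}$ balls of radius $C\eta_j$, and its dimension is at most $1$. If $\eta_1$ is small, the potential of $f_\infty$ has nonzero gradient at the origin. The neutral measure $f=f_\infty-f_\infty(-\,\cdot)$ has these three properties as well. Its support $K$ does not disconnect $\Rbb^3$, so $f\in\Scal(K)$, and $R<r_*$ by \eqref{RK}. Hence \eqref{flash} holds. By (i), the dimension of $K$ is exactly $1$. This proves (iii).

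\bigskip
\noindent{\bf (iv)} Choose $T$ with $K\subset B_T$. The set $B_{2T}\setminus K$ is connected. A chain of three-ball inequalities (see \cite{ARRV}) gives a compact subset $L$ of it and $\theta\in(0,1)$ such that
$$
\max_{\p B_T}|h|\le C\|h\|_{L^2(\p B_{r_e})}^\theta\Big(\max_L|h|\Big)^{1-\theta}
$$
for all $h$ harmonic in $B_{2T}\setminus K$. Choose $R_K$ so that $(r_e/R_K)^\theta(2T/r_e)^{1-\theta}<1$.

Let $f\in\Scal(K)$ and $F_N=\sum_{n<N}|\Bx|^nH_n(\wBx)$. Then $\max_L|F-F_N|\le C(2T/r_e)^N$. If $\|F-F_N\|_{L^2(\p B_{r_e})}\le(r_e/R_K)^N$ for infinitely many $N$, these $F_N$ would converge uniformly on $\p B_T$, and hence in $B_T$. This would give $R\ge T$, contrary to \eqref{RK}. So the opposite inequality holds for all large $N$. With $N=\lceil N_\Gd\rceil$, \eqref{energy} and \eqref{ident} give
$$
E_\Gd\ge C^{-1}\Gd^{-1}\|F-F_N\|_{L^2(\p B_{r_e})}^2\ge C^{-1}\Gd^{-\ell(R_K)}
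$$
for all small $\Gd$. The proof of Theorem \ref{mainthm} is complete. \qed

\appendix
\section{Gap property of power series}\label{gap}

Makarov's theorem \cite{Makarov} (see also \cite[Chapter 10]{Pommerenke}) states that a Borel set of Hausdorff dimension less than $1$ has harmonic measure zero with respect to every simply connected domain $D\subsetneq\Cbb$. We deduce that a power series with such a singular set has no Hadamard--Ostrowski gaps. For rational functions this is classical.

\begin{lem}\label{makarov}
Let $Z\subset\Cbb$ be a closed set of Hausdorff dimension less than $1$ with $0\notin Z$. Let $\vp$ be holomorphic in $\Cbb\setminus Z$, and let its Taylor series $\sum c_nz^n$ have radius of convergence $\varrho<\infty$. Then for every $t>1$
$$
\lim_{N\to\infty}\ \max_{N\le n\le tN}|c_n|^{1/n}=1/\varrho .
$$
\end{lem}
\pf
Since $Z$ has zero length, it disconnects no domain, and almost every circle with a given center misses it. We may assume that $\varrho=1$ and that $Z$ does not meet the open unit disk. If the conclusion fails, there are $\theta<1$ and a sequence of integers $N\to\infty$ such that $|c_n|\le\theta^n$ for $N\le n\le tN$. All limits below are taken along this sequence. Let $S_N=\sum_{n<N}c_nz^n$, and let $u$ and $v$ be the upper semicontinuous regularizations of
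$$
\limsup N^{-1}\log|\vp-S_N|\qquad\mbox{and}\qquad\limsup N^{-1}\log^+|S_N| .
$$
Then $v$ is subharmonic in $\Cbb$ with $0\le v\le\log^+|z|$. In $\Cbb\setminus Z$ the function $u$ is subharmonic (or identically $-\infty$), and $v=\max(u,0)$. Estimating the tail of the series, we get
\beq\label{tail}
u(z)\le\max\big(\log(\theta|z|),\ t\log|z|\big)<\log|z|,\qquad0<|z|<1 .
\eeq
For $|z|\ge1$ we have $u\le v\le\log|z|$. By the strong maximum principle, $u<\log|z|$ throughout $\Cbb\setminus(Z\cup\{0\})$.

Let $D$ be the component of the interior of $\{v=0\}$ that contains the unit disk. It is simply connected, by the maximum principle for $v$. It contains every point of the unit circle outside $Z$, because $u<0$ near such a point. On the connected set $D\setminus Z$ we have $u\le0$, hence $u<0$, and Hartogs' lemma shows that $S_N\to\vp$ locally uniformly there. Using small circles that miss $Z$, we see that $S_N$ converges locally uniformly in all of $D$. So $\vp$ extends holomorphically to $D$. As $\varrho=1$,
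\beq\label{notdisk}
\mbox{$D$ contains some, but not all, points of the unit circle.}
\eeq
We now replace $Z$ by $Z\setminus D$, so that $u$ is subharmonic and nonpositive in $D$.

Let $g$ be the Green function of $D$ with pole at $0$, extended by zero, and let $\Go_D$ be the harmonic measure of $D$ at $0$. Then $g$ is continuous off $0$, $\Go_D(\Cbb)=1$, and
\beq\label{green}
\triangle(g+\log|z|)=2\pi\Go_D .
\eeq
By \eqref{tail}, $u+g$ is bounded above near $0$, so the maximum principle gives $u\le-g$ in $D$. Therefore $W:=v-g$ satisfies $W\ge u$ in $\Cbb\setminus(Z\cup\{0\})$.

If $\zeta\in\p D\setminus Z$, then $u(\zeta)\ge0$, since otherwise $v$ would vanish near $\zeta$. Thus $W(\zeta)=v(\zeta)=u(\zeta)$, and $W$ inherits from $u$ the sub-mean value inequality on small circles about $\zeta$. Moreover $W$ is upper semicontinuous, harmonic in $D\setminus\{0\}$, and equal to $v$ outside $\overline D$. So $W$ is subharmonic in $\Cbb\setminus(Z\cup\{0\})$. In terms of the Riesz measure $\mu=\triangle v/2\pi$, this says that $\mu\ge\Go_D$ on $\Cbb\setminus Z$.

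By Makarov's theorem $\Go_D(Z)=0$, so $\mu\ge\Go_D$ on all of $\Cbb$. But $\mu(\Cbb)\le1$ by Jensen's formula, because $v\le\log^+|z|$. Hence $\mu=\Go_D$. By \eqref{green}, $W-\log|z|$ is harmonic in $\Cbb$. It is nonpositive for $|z|\ge1$, so it is constant. Then $g+\log|z|$ is constant in $D$, and $D$ is a disk centered at the origin. This contradicts \eqref{notdisk}.
\qed

\section{Axial bodies}\label{axial}

The next lemma is the exterior form of a classical correspondence (see Henrici \cite{Henrici}). We include a proof for completeness.

\begin{lem}\label{axis}
Let $K$ be an axial body. If $F$ is harmonic in $\Rbb^3\setminus K$ and vanishes at infinity, then there is $\vp\in X$ with $F(t,0,0)=\vp(t)$ for small real $t$. Conversely, every $\vp\in X$ arises in this way from a unique axially symmetric $F=F_\vp$. The map $\vp\mapsto F_\vp$ is linear and continuous for locally uniform convergence.
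\end{lem}
\pf
Choose $t_0\in M\cap\Rbb$. The map $z\mapsto(z-t_0)^{-1}$ takes $(\Cbb\cup\{\infty\})\setminus M$ onto a symmetric simply connected domain $D\subsetneq\Cbb$. Let $\widetilde D\subset\Rbb^3$ be the corresponding domain of revolution. The Kelvin transform centered at $(t_0,0,0)$ identifies the functions $F$ with the harmonic functions $U$ in $\widetilde D$. The formula $\vp(z)=(z-t_0)^{-1}\psi((z-t_0)^{-1})$ identifies $X$ with the holomorphic functions $\psi$ in $D$. On the axis near $0$ the two transforms agree up to a fixed sign. It suffices to relate $U$ and $\psi$.

Given $U$, exhaust $D$ by relatively compact symmetric simply connected domains $D'$. After multiplying by a cut-off, we can write $U$ in $\widetilde{D'}$ as the Newtonian potential of a smooth density with compact support outside the closure of $\widetilde{D'}$. For $\By$ in this support and real $t$,
$$
|(t,0,0)-\By|^{-1}=\big((t-\zeta)(t-\overline\zeta)\big)^{-1/2},\qquad\zeta=y_1+i\sqrt{y_2^2+y_3^2} .
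$$
Since $\zeta,\overline\zeta\notin\overline{D'}$, this kernel extends holomorphically from the interval $D'\cap\Rbb$ to $D'$. Hence $U(t,0,0)$ extends holomorphically to $D$.

Given $\psi$, the unique axially symmetric harmonic function near the axis with axis values $\psi$ is Laplace's integral
$$
U=\frac1\pi\int_{\overline z}^z\frac{\psi(\zeta)\,d\zeta}{\sqrt{(z-\zeta)(\zeta-\overline z)}},\qquad z=x_1+i\sqrt{x_2^2+x_3^2} .
$$
Let $\Phi$ map the unit disk conformally onto $D$ and commute with conjugation. The quotient $(\Phi(\tau)-\Phi(w))/(\tau-w)$ has no zeros in the bidisk, so it has a holomorphic square root $Q(\tau,w)$. Substituting $z=\Phi(w)$ and $\zeta=\Phi(\tau)$, we obtain near the axis
$$
U=\frac1\pi\int_0^\pi\frac{\psi(\Phi(\tau))\,\Phi'(\tau)}{Q(\tau,w)\,Q(\tau,\overline w)}\,d\theta,\qquad\tau=\Re w+i\,\Im w\cos\theta .
$$
The right-hand side is real analytic in the whole disk and is unchanged by $w\mapsto\overline w$. It defines a real analytic, and therefore harmonic, continuation of $U$ to $\widetilde D$, which depends linearly and continuously on $\psi$.
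\qed

\medskip
We now prove \eqref{ball}. Here $M=\{|z-z_0|\le s\}$ with $z_0$ real. Write the Green function of $\Acal$ with pole $z_0$ as $-\log|z-z_0|+k(z)$, and put $L=\log(1/s)+k(z_0)$ and $z^*=z_0+s^2/(\overline z-z_0)$. For $U=1$ and for $U=\ell(|z|)$, let $\alpha=U(z_0)/L$, $U_0=U-\alpha k$ and
$$
v_U(z)=U_0(z)-U_0(z^*)+U_0(z_0)+\alpha\log|z-z_0| .
$$
This function is harmonic in $\Acal\setminus M$, vanishes on $\p M$, and equals $U+O(s^2)$ on $\p\Acal$. By the maximum principle, $v_1=(1+O(s^2))\Go$ and $v_\ell=(q+O(s^2))\Go$. On $\p M$ we have $\p_\nu v_U=\alpha/s+2\p_\nu U_0$, where $\nu=(\nu_1,\nu_2)$ is the outer normal of $M$. Hence the boundary values of $q$ are
$$
\frac{\p_\nu v_\ell}{\p_\nu v_1}+O(s^2)=\ell(z_0)+2sL\,\ell'(z_0)\,\nu_1+O(s).
$$
Since $\ell'<0$, taking the minimum over $\p M$ gives \eqref{ball}.

\section{Arbitrary cores and non-radial folds}\label{general}

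Let $\Omega_e\supset B_{r_e}$ and $\Omega_0\supset B_{r_0}$ be smooth bounded domains with $\overline{\Omega_e}\subset\Omega_0$ and $\Rbb^3\setminus\overline{\Omega_e}$ connected, and let $f$ be supported outside $\overline{\Omega_e}$. In folded coordinates, as in \cite[Section 2]{folded}, the potentials in the matrix and in the shell satisfy
$$
\begin{cases}
\triangle u_m=f\ \mbox{ in }\Rbb^3\setminus\overline{\Omega_e},\qquad u_m\to0\ \mbox{ at infinity},\\
\triangle u_s=0\ \mbox{ in }\Omega_0\setminus\overline{\Omega_e},\qquad u_s\in H^1(\Omega_0\setminus\overline{\Omega_e}),\\
u_m=u_s,\quad\p_\nu u_m=(1-i\Gd)\p_\nu u_s\ \mbox{ on }\p\Omega_e ,
\end{cases}
$$
and $E_\Gd=\Gd m^2$ with $m=\|\nabla u_s\|_{L^2}$. We impose no condition on $\p\Omega_0$, so the core is arbitrary. We claim that, with $r_1=r_0$,
\beq\label{lower}
\sum_{n=0}^\infty nw_nA_n^2\le C(E_\Gd+\Gd),
\eeq
where $C$ is independent of $\Gd$.

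Following Nguyen \cite{Nguyen}, we compare the two sheets of the fold. The flux $\p_\nu u_s$ has norm at most $Cm$ in $H^{-1/2}(\p\Omega_e)$. So its single layer potential $v$ satisfies $\|\nabla v\|_{L^2(\Rbb^3)}\le Cm$, and the exterior Neumann problem gives $\|\nabla(u_m-F)\|_{L^2}\le C(1+m)$. Let $w=u_m-u_s$ in $\Omega_0\setminus\overline{\Omega_e}$ and $w=0$ in $\Omega_e$. By the transmission conditions, $h=F-i\Gd v-w$ is harmonic in $\Omega_0$, and
$$
\Gd^{-1}\|\nabla(F-h)\|_{L^2(B_{r_e})}^2+\Gd\|\nabla h\|_{L^2(B_{r_0})}^2\le C\Gd(1+m^2).
$$
If $h=\sum|\Bx|^nh_n(\wBx)$ in $B_{r_0}$, the left-hand side equals
$$
\sum_{n=0}^\infty n\Big(\Gd^{-1}r_e^{2n+1}\|H_n-h_n\|_{L^2(S^2)}^2+\Gd r_0^{2n+1}\|h_n\|_{L^2(S^2)}^2\Big),
$$
and \eqref{lower} follows from the triangle inequality.

The lower bounds of Section 2 use only the series in \eqref{lower}. Therefore, with $r_*=\sqrt{r_er_0}$, we have $E_\Gd\to\infty$ for $f\in\Scal(K)$ in each of three cases: $K$ has dimension less than $1$ and $R<r_*$; $K$ is an axial body with $\Gamma(K)>0$; or $r_*>R_K$. For these sources in a homogeneous matrix, this gives a full limit where \cite[Theorem 1.2]{Nguyen} gives an upper limit.

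\begin{thebibliography}{99}
\small
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, Inverse Problems 25 (2009), 123004.

\bibitem{Alex} K. Alexopoulos, Phase transitions and sharp localisation in anomalous localised resonance, arXiv:2611.13936.

\bibitem{acklm} H. Ammari, G. Ciraolo, H. Kang, H. Lee and G. W. Milton, Spectral theory of a Neumann--Poincar\'e-type operator and analysis of cloaking due to anomalous localized resonance, Arch. Ration. Mech. Anal. 208 (2013), 667--692.

\bibitem{folded} H. Ammari, G. Ciraolo, H. Kang, H. Lee and G. W. Milton, Anomalous localized resonance using a folded geometry in three dimensions, Proc. R. Soc. A 469 (2013), 20130048; arXiv:1301.5712.

\bibitem{Beauduin} K. Beauduin, When can a power series be analytically continued?, arXiv:2609.16676.

\bibitem{Bourion} G. Bourion, {\it L'ultraconvergence dans les s\'eries de Taylor}, Hermann, Paris, 1937.

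\bibitem{Henrici} P. Henrici, On the domain of regularity of generalized axially symmetric potentials, Proc. Amer. Math. Soc. 8 (1957), 29--31.

\bibitem{Hormander} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KLSW} R. V. Kohn, J. Lu, B. Schweizer and M. I. Weinstein, A variational perspective on cloaking by anomalous localized resonance, Comm. Math. Phys. 328 (2014), 1--27.

\bibitem{Makarov} N. G. Makarov, On the distortion of boundary sets under conformal mappings, Proc. London Math. Soc. 51 (1985), 369--384.

\bibitem{review} R. C. McPhedran and G. W. Milton, A review of anomalous resonance, its associated cloaking, and superlensing, C. R. Physique 21 (2020), 409--423.

\bibitem{Meklachi} T. Meklachi, G. W. Milton, D. Onofrei, A. E. Thaler and G. Funchess, Sensitivity of anomalous localized resonance phenomena with respect to dissipation, arXiv:1406.7044.

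\bibitem{MN} G. W. Milton and N.-A. P. Nicorovici, On the cloaking effects associated with anomalous localized resonance, Proc. R. Soc. A 462 (2006), 3027--3059.

\bibitem{MNMCJ} G. W. Milton, N.-A. P. Nicorovici, R. C. McPhedran, K. Cherednichenko and Z. Jacob, Solutions in folded geometries, and associated cloaking due to anomalous resonance, New J. Phys. 10 (2008), 115021.

\bibitem{Nguyen} H.-M. Nguyen, Cloaking via anomalous localized resonance for doubly complementary media in the quasistatic regime, J. Eur. Math. Soc. 17 (2015), 1327--1365; arXiv:1407.7977.

\bibitem{NMM} N.-A. P. Nicorovici, R. C. McPhedran and G. W. Milton, Optical and dielectric properties of partially resonant composites, Phys. Rev. B 49 (1994), 8479--8482.

\bibitem{Pommerenke} Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
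\end{thebibliography}

\end{document}
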